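\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\svec{{\boldsymbol{s}}}
\def\tvec{{\boldsymbol{t}}}
\def\one{{\boldsymbol{1}}}
\def\E{{\mathbb{E}}}
\def\J{{\mathcal{J}}}
\def\Var{\operatorname{Var}}

\title{Nonnegative integer matrices with specified line sums:\\
a convergent series for the sparse range,\\
and equal sums at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(\svec,\tvec)$ count the $m\times n$ nonnegative integer matrices
with row sums $\svec$ and column sums $\tvec$. Write $S$ for the sum of
all entries, and $s,t$ for the largest row and column sums. Greenhill and
McKay found the asymptotic value of $M(\svec,\tvec)$ when $st=o(S^{2/3})$.
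We give an exact formula, in the form of a geometrically convergent series,
for arbitrary $\svec,\tvec$ with $st<S/160$. Its first two terms give
their theorem, and the range of convergence is best possible up to the
constant. The same series with alternating signs counts 0-1 matrices.
When the row sums are equal and the column sums are equal, we remove the
sparsity hypothesis altogether and obtain an estimate which is uniform in
the density and the shape. It proves the conjecture $0<\Delta<2$ of
Canfield and McKay for all but finitely many pairs $(m,n)$.
\end{abstract}

\section{Introduction}

Let $\svec=(s_1,\ldots,s_m)$ and $\tvec=(t_1,\ldots,t_n)$ be nonnegative
integer vectors, each with sum $S\ge1$. We write $M(\svec,\tvec)$ for the
number of nonnegative integer matrices (contingency tables) with row sums
$\svec$ and column sums $\tvec$, and $N(\svec,\tvec)$ for the number of
these with all entries in $\{0,1\}$. With $[x]_k=x(x-1)\cdots(x-k+1)$, put
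\[
 s=\max_i s_i,\quad t=\max_j t_j,\quad
 S_k=\sum_i[s_i]_k,\quad T_k=\sum_j[t_j]_k,\quad
 \Pi=\frac{S!}{\prod_i s_i!\prod_j t_j!}.
\]

The asymptotics of $M(\svec,\tvec)$ for bounded $s,t$ date from the
1970s~\cite{BBK,Bender,ES}. The widest sparse range known to us is that of
Greenhill and McKay, who built on the corresponding result for 0-1 matrices
by Greenhill, McKay and Wang~\cite{GMW}.

\begin{theorem}[{\cite[Theorem 1.3]{GM}}]\label{old}
If $S\to\infty$ and $st=o(S^{2/3})$, then
$M(\svec,\tvec)=\Pi\exp\bigl(F+O(s^3t^3/S^2)\bigr)$, where
\[
 F=\frac{S_2T_2}{2S^2}+\frac{S_2T_2}{2S^3}+\frac{S_3T_3}{3S^3}
 -\frac{S_2T_2(S_2+T_2)}{4S^4}-\frac{S_2^2T_3+S_3T_2^2}{2S^4}
 +\frac{S_2^2T_2^2}{2S^5}.
\]
\end{theorem}

Dense, roughly square matrices were counted by Canfield and
McKay~\cite{CM} for equal row sums and equal column sums, and by Barvinok
and Hartigan~\cite{BH} for margins satisfying a smoothness condition.
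More is known about intermediate densities in the 0-1 case. Liebenau and
Wormald~\cite{LW} treat nearly equal sums, and Burstein and
Rubin~\cite{BR} describe an iterative procedure for
$st=O(S^{1-\varepsilon})$. Neither paper concerns $M(\svec,\tvec)$.

\bigskip

To state our main result, let $\pi=(k_1,\ldots,k_\ell)$ be an integer
partition with all parts at least~2, possibly empty. Put
$|\pi|=\sum_a k_a$, $e(\pi)=|\pi|-\ell$ and
$\zeta_\pi=\prod_k k^{n_k}n_k!$, where $n_k$ parts equal~$k$. Take disjoint
cells of sizes $s_1,\ldots,s_m$. Let $S_\pi$ be the number of sequences of
$\ell$ ordered tuples of points, of lengths $k_1,\ldots,k_\ell$, such that
each tuple lies within a cell and no point is used twice. Define $T_\pi$
likewise from~$\tvec$. Finally, define $\Xi$ and $P_1,P_2,\ldots$ by
\begin{equation}\label{Xi}
 \Xi(z)=\sum_{|\pi|\le S}\frac{S_\pi T_\pi}{\zeta_\pi\,[S]_{|\pi|}}\,z^{e(\pi)},
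 \qquad \log\Xi(z)=\sum_{k\ge1}P_kz^k .
\end{equation}
Only partitions with $e(\pi)\le k$ affect $P_k$. We show in
Section~\ref{s:terms} that, for $S\ge2k$, it is a universal polynomial in
$S_2,\ldots,S_{k+1},T_2,\ldots,T_{k+1}$ whose coefficients are rational
functions of~$S$. For example, $P_1=S_2T_2/(2[S]_2)$.

\begin{theorem}\label{main}
For all $\svec,\tvec$ and all $k\ge1$,
\begin{equation}\label{Pbound}
 |P_k|\le\frac Sk\Bigl(\frac{160\,st}{S}\Bigr)^{k}.
\end{equation}
If $st<S/160$, then
\[
 M(\svec,\tvec)=\Pi\exp\Bigl(\,\sum_{k\ge1}P_k\Bigr),\qquad
 N(\svec,\tvec)=\Pi\exp\Bigl(\,\sum_{k\ge1}(-1)^kP_k\Bigr).
\]
\end{theorem}

The proof is in Section~\ref{s:pairings}, where we also show that the
series can diverge as soon as $st>2S$. If $st\le S/320$, then stopping after
$K\ge1$ terms changes the exponent by at most $S(160st/S)^{K+1}$. Hence $K$
terms give an asymptotic formula for $st=o(S^{K/(K+1)})$, and
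$\lceil2\log_2S\rceil$ terms give relative error $O(1/S)$ for all
$st\le S/320$. The case $K=2$ is Theorem~\ref{old}. The next case is as
follows.

\begin{corollary}\label{three}
If $S\to\infty$ and $st=o(S^{3/4})$, then
\[
 M(\svec,\tvec)=\Pi\exp\bigl(F+F'+O(s^2t^2/S^2+s^4t^4/S^3)\bigr),
\]
where, with $S_*=2S_3+S_2$ and $T_*=2T_3+T_2$,
\begin{align*}
 F'&=\frac{S_4T_4}{4S^4}
 -\frac{(S_4+S_3)T_2T_3+S_2S_3(T_4+T_3)}{S^5}
 +\frac{S_2T_2(2S_3T_3+S_*T_*)}{2S^6}\\
 &\quad+\frac{(5S_4+8S_3+S_2)T_2^3+S_2^3(5T_4+8T_3+T_2)}{6S^6}\\
 &\quad-\frac{S_2T_2(S_*T_2^2+S_2^2T_*)}{S^7}+\frac{7S_2^3T_2^3}{6S^8}.
\end{align*}
\end{corollary}

\bigskip

In the semiregular case, where every $s_i=s$ and every $t_j=t$, we can
dispense with sparsity. Write $M(m,s;n,t)$ for the count, and
$\lambda=s/n=t/m=st/S$ for the average entry. Let
\[
 G=\binom{n+s-1}{s}^{\!m}\binom{m+t-1}{t}^{\!n}\bigg/\binom{mn+S-1}{S},
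 \qquad \psi(n)=\frac{n-1}{2}\log\Bigl(1+\frac1n\Bigr).
\]
The quantity $G$ is Good's estimate of the count. Following~\cite{CM},
define $\Delta=\Delta(m,s;n,t)$ by
\[
 M(m,s;n,t)=G\exp\Bigl(\psi(m)+\psi(n)-\frac12+\frac{\Delta}{m+n}\Bigr).
\]
Conjecture~1 of Canfield and McKay~\cite{CM} is that $0<\Delta<2$ always.
They report that it holds for $m=n\le9$ and in several thousand cases with
$m,n\le30$. It was proved in~\cite{GM} for large $m,n$ with
$st=o((mn)^{1/5})$. The theorem of~\cite{CM} gives $\Delta=o(m+n)$ in a
range where $m/n$, $n/m$ and $1/\lambda$ are all $O(\log n)$.
We determine $\Delta$ asymptotically for all parameters. By transposition
we may take $n\le m$.

\begin{theorem}\label{regular}
As $m\to\infty$, uniformly over $1\le n\le m$ and all positive integers
$s,t$ with $ms=nt$,
\[
 \Delta(m,s;n,t)=\Bigl(1+\frac nm\Bigr)
 \Bigl(A(n)+\frac{B(n)}{\lambda(1+\lambda)}\Bigr)\bigl(1+O(m^{-1/100})\bigr),
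\]
where
\[
 A(n)=\frac{67n^3+165n^2+104n-12}{12n(n+2)^2(n+3)},\qquad
 B(n)=\frac{(n^2-1)(5n+6)}{6n(n+2)^2(n+3)}.
\]
\end{theorem}

\begin{corollary}\label{conj}
There is a constant $m_0$ such that $0<\Delta(m,s;n,t)<2$ whenever
$\max\{m,n\}\ge m_0$. In particular, $M(m,s;n,t)\sim e^{1/2}G$ as
$m,n\to\infty$, with no restriction on $s$, $t$ or $m/n$.
\end{corollary}

We have not computed $m_0$, so the conjecture remains open for finitely
many shapes. We also do not know the best constant in Theorem~\ref{main}.

Section~\ref{s:dense} estimates a Fourier integral for
$\lambda\ge m^{-1/100}$. That range overlaps the range of
Theorem~\ref{main}, and Section~\ref{s:conj} uses the overlap to prove
Theorem~\ref{regular}. Section~\ref{s:restricted} extends
Theorem~\ref{main} to other sets of permitted entries.

Several of our tools are borrowed. Lemma~\ref{polymer} is the standard
induction for polymer systems, which goes back to Gruber and
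Kunz~\cite{GK}. Expanding a logarithm in a zero-free disc is the method
developed in Barvinok's book~\cite{Bbook}. The use of Szeg\H{o}'s theorem
with a truncated exponential follows his work on permanents~\cite{Bperm};
polymer expansions of permanents also appear in Li~\cite{Li}.
Lemma~\ref{milin} is an inequality of Lebedev--Milin type~\cite{Milin}.
Lemma~\ref{hightemp} is a form of high-temperature
analyticity~\cite{Israel}, and plays the role that Isaev's cumulant
bound~\cite{Isaev} plays in the enumeration of regular graphs by Isaev and
McKay~\cite{IM}. We prove each of these lemmas in the form we need.

The letters $c,C$ denote positive absolute constants, which may change
between occurrences. Constants implied by $O(\,)$ depend only on parameters
that are explicitly fixed.

\section{Cycles in pairings}\label{s:pairings}

Take $S$ points in row cells of sizes $s_1,\ldots,s_m$, and $S$ further
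points in column cells of sizes $t_1,\ldots,t_n$. A \emph{pair} consists of
a row point and a column point, and a \emph{pairing} is a set of $S$
disjoint pairs. Choose one of the $S!$ pairings uniformly, and let $Q_{ij}$
be the number of its pairs joining row cell $i$ to column cell~$j$.
A \emph{cycle} of length $k\ge2$ is a cyclically ordered set of $k$ disjoint
pairs which all join the same two cells. A \emph{family} is a set of cycles,
no two of which share a point.

\begin{lemma}\label{weight}
We have $\Xi(z)=\E\prod_{i,j}\prod_{a=0}^{Q_{ij}-1}(1+az)$. Consequently
$M(\svec,\tvec)=\Pi\,\Xi(1)$ and $N(\svec,\tvec)=\Pi\,\Xi(-1)$.
\end{lemma}

\begin{proof}
The polynomial $\prod_{a=0}^{r-1}(1+az)$ enumerates the permutations of $r$
objects, with weight $z^{k-1}$ for each cycle of length~$k$. So the product
in the lemma is the sum of $z^{e(\pi)}$ over all families contained in the
pairing, where $\pi$ lists the lengths of the cycles. There are
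$S_\pi T_\pi/\zeta_\pi$ families of type $\pi$, and each lies in the pairing
with probability $1/[S]_{|\pi|}$. This proves the first claim.

A given matrix $Q$ with the prescribed sums has probability
$(\Pi\prod_{i,j}Q_{ij}!)^{-1}$. The product equals $\prod_{i,j}Q_{ij}!$ at
$z=1$. At $z=-1$ it is the indicator that $Q$ is a 0-1 matrix.
\end{proof}

We first study the polynomial obtained by replacing $1/[S]_{|\pi|}$ with a
power. Give a cycle of length $k$ the weight $z^{k-1}w^k$, and give a family
the product of the weights of its cycles. Let
$Y(w)=\sum_{K=0}^Sy_Kw^K$ be the total weight of all families. Then $y_K$
depends on $z$, and $\Xi(z)=\sum_Ky_K/[S]_K$.

\begin{lemma}\label{polymer}
If $|z|\le S/(160st)$ and $|w|\le4/S$, then $Y(w)\ne0$.
\end{lemma}

\begin{proof}
For a set $U$ of points, let $Y_U$ be the total weight of the families using
only points of $U$, so $Y_\emptyset=1$. We prove by induction on $|U|$ that
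$Y_U\ne0$ and $|Y_U/Y_{U-p}-1|\le\frac14$ for every $p\in U$. We have
\[
 Y_U=Y_{U-p}+\sum_{\gamma}z^{k-1}w^k\,Y_{U\setminus\gamma},
\]
where $\gamma$ runs over the cycles in $U$ through $p$, and $k$ is the
length of~$\gamma$. By induction,
$|Y_{U\setminus\gamma}/Y_{U-p}|\le(4/3)^{2k-1}$. At most $S(st)^{k-1}$
cycles of length $k$ pass through $p$, as we see by choosing the partner of
$p$ and then the other pairs in cyclic order. Hence
\[
 \Bigl|\frac{Y_U}{Y_{U-p}}-1\Bigr|
 \le\frac43S|w|\sum_{k\ge2}\Bigl(\frac{16}{9}st|zw|\Bigr)^{k-1}
 \le\frac{16}{3}\sum_{k\ge2}\Bigl(\frac{2}{45}\Bigr)^{k-1}
 =\frac{32}{129}<\frac14.\qedhere
\]
\end{proof}

The factors $1/[S]_K$ are restored by Szeg\H{o}'s composition theorem.
The following form is obtained by applying~\cite[Section 16]{Marden} to the
reversed polynomials.

\begin{lemma}[Szeg\H{o}]\label{szego}
Suppose that $\sum_{K=0}^S\binom SKa_Kw^K$ has no zero with $|w|\le r_1$,
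and $\sum_{K=0}^S\binom SKb_Kw^K$ has no zero with $|w|\le r_2$. Then
$\sum_{K=0}^S\binom SKa_Kb_Kw^K$ has no zero with $|w|\le r_1r_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
For $|w|\le S/4$,
\[
 \Bigl|1-e^{-w}\sum_{K=0}^S\frac{w^K}{K!}\Bigr|
 =\Bigl|\int_0^w\frac{x^Se^{-x}}{S!}\,dx\Bigr|
 \le\frac{e^{S/4}(S/4)^{S+1}}{(S+1)!}
 \le\Bigl(\frac{e^{5/4}}{4}\Bigr)^{S+1}<1,
\]
so the truncated exponential has no zero in this disc. Fix $z$ with
$|z|\le S/(160st)$. Apply Lemma~\ref{szego} with $\binom SKa_K=y_K$,
$b_K=1/[S]_K$, $r_1=4/S$ and $r_2=S/4$. At $w=1$ it gives $\Xi(z)\ne0$.

Thus $\Xi(z)=\prod_a(1-z/z_a)$, with at most $S$ factors and
$|z_a|>S/(160st)$. Since $P_k=-\frac1k\sum_az_a^{-k}$, we
obtain~\eqref{Pbound}. If $st<S/160$, the series for $\log\Xi$ converges at
$z=\pm1$, and Lemma~\ref{weight} finishes the proof.
\end{proof}

To see that the range has the right order, take semiregular margins with
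$st>2S$. Every matrix then has an entry of at least~3, so $\Xi(-\frac12)=0$
by Lemma~\ref{weight}, and $\sum_kP_k$ diverges. The formula for
$N(\svec,\tvec)$ fails for semiregular margins as soon as $st>S$, since then
$N(\svec,\tvec)=0$.

\section{The terms of the series}\label{s:terms}

Give the variables $S_j$ and $T_j$ the weight $j-1$.

\begin{lemma}\label{poly}
Each $S_\pi$ is a universal integer polynomial in $S_2,S_3,\ldots$ of weight
at most $e(\pi)$. Hence, for $S\ge2k$, the term $P_k$ is a universal
polynomial of weight at most $k$ in the $S_j$ and at most $k$ in the $T_j$,
with coefficients rational in~$S$.
\end{lemma}

\begin{proof}
Use induction on the number of parts. The product
$S_{k_1}S_{(k_2,\ldots,k_\ell)}$ counts choices in which the first tuple may
meet the others. Classify these by which positions coincide. The class with
no coincidence has size $S_\pi$. If there are $b\ge1$ coincidences, involving
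$j\le b$ of the other tuples, then the class has size $S_{\pi'}$, where
$\pi'$ replaces the $j+1$ parts concerned by their sum minus~$b$. This
partition has fewer parts, and $e(\pi')=e(\pi)+j-b\le e(\pi)$.
The claim about $P_k$ follows from~\eqref{Xi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
The recursion just described gives
\begin{gather*}
 S_{(2,2)}=S_2^2-2S_*,\qquad S_{(3,2)}=S_2S_3-6S_4-6S_3,\\
 S_{(2,2,2)}=S_2^3-6S_2S_*+8(5S_4+8S_3+S_2).
\end{gather*}
From~\eqref{Xi},
\begin{align*}
 P_2&=\frac{S_3T_3}{3[S]_3}
 +\frac18\biggl(\frac{S_{(2,2)}T_{(2,2)}}{[S]_4}-\frac{S_2^2T_2^2}{[S]_2^2}\biggr),\\
 P_3&=\frac{S_4T_4}{4[S]_4}
 +\frac16\biggl(\frac{S_{(3,2)}T_{(3,2)}}{[S]_5}-\frac{S_2S_3T_2T_3}{[S]_2[S]_3}\biggr)\\
 &\quad+\frac1{48}\biggl(\frac{S_{(2,2,2)}T_{(2,2,2)}}{[S]_6}
 -\frac{3S_2T_2S_{(2,2)}T_{(2,2)}}{[S]_2[S]_4}+\frac{2S_2^3T_2^3}{[S]_2^3}\biggr).
\end{align*}
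Expand the denominators in powers of $1/S$, and use $S_j\le s^{j-1}S$ and
$T_j\le t^{j-1}S$. This gives $P_1+P_2=F+O(s^2t^2/S^2)$ and
$P_3=F'+O(s^3t^3/S^3)$. By~\eqref{Pbound}, the remaining terms sum to
$O(s^4t^4/S^3)$.
\end{proof}

\section{Denser semiregular matrices}\label{s:dense}

In this section and the next, the margins are semiregular and
$L=\log\bigl(M(m,s;n,t)/G\bigr)$. Throughout this section $m$ is
sufficiently large and
\begin{equation}\label{range}
 2\le n\le2m,\qquad \lambda\ge m^{-1/100}.
\end{equation}
There is no upper bound on $\lambda$. Put
\[
 \Lambda=1+\lambda,\quad q=\frac\lambda\Lambda,\quad
 V=\lambda\Lambda=q\Lambda^2,\quad \sigma^2=\frac{nV}{n+1},\quad
 \tau=mq\ge\tfrac12m^{99/100}.
\]
For $x\in\mathbb R^n$, let $\hat x$ be $x$ with its mean subtracted from each
coordinate. Thus $\|\hat x\|^2=\frac1n\sum_{j<l}(x_j-x_l)^2$.

Let $X$ be a uniformly random vector of $n$ nonnegative integers with
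sum~$s$. Its factorial moments are
\begin{equation}\label{moments}
 \E\prod_j[X_j]_{k_j}=\frac{[s]_k\prod_jk_j!}{n(n+1)\cdots(n+k-1)},
 \qquad k=\sum_jk_j .
\end{equation}
In particular, $\Var(x\cdot X)=\sigma^2\|\hat x\|^2$. With $h_r$ denoting the
complete homogeneous symmetric polynomial of degree $r$, define
\[
 \varphi(\theta)=\E\,e^{i\theta\cdot(X-\lambda\one)}
 =e^{-i\lambda\sum_j\theta_j}\,
 \frac{h_s(e^{i\theta_1},\ldots,e^{i\theta_n})}{h_s(1,\ldots,1)} .
\]
Fourier inversion for the sum of $m$ independent rows gives
\begin{equation}\label{fourier}
 M(m,s;n,t)=\binom{n+s-1}{s}^{\!m}\frac{I}{(2\pi)^{n-1}},\qquad
 I=\int\varphi(\theta)^m\,d\theta .
\end{equation}
Integrals over $\theta$ are taken with $\theta_n=0$, and over
$[-\pi,\pi]^{n-1}$ unless stated otherwise. We compare $I$ with
\[
 I_0=\int_{\mathbb R^{n-1}}e^{-m\sigma^2\|\hat\theta\|^2/2}\,d\theta
 =\sqrt n\,\Bigl(\frac{2\pi}{m\sigma^2}\Bigr)^{(n-1)/2}.
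\]

We begin with the part of the integral away from the origin. Define
\[
 \rho_k=\prod_{a=0}^{k-1}\frac{s-a}{n+s-1-a},\qquad
 g(x)=\sum_{k=1}^s\frac{\rho_k}{k}(1-\cos kx).
\]

\begin{lemma}\label{milin}
For real $\theta$ we have $|\varphi(\theta)|^m\le W(\theta)$, where
\[
 W(\theta)=\exp\Bigl(-\frac mn\sum_{j<l}g(\theta_j-\theta_l)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $y_j=e^{i\theta_j}$, $d_r=\binom{n+r-1}{r}$ and $D_r=d_0+\cdots+d_r$.
Then $rd_r=nD_{r-1}$ and $\rho_k=d_{s-k}/d_s$. Put
$b_k=|\frac1n\sum_jy_j^k|^2$, $H_r=|h_r(y)/d_r|^2$ and
\[
 \beta_r=\frac1{D_{r-1}}\sum_{k=1}^rd_{r-k}b_k,\qquad
 \Gamma_r=\frac1{D_r}\sum_{l=0}^rd_lH_l .
\]
Newton's identity $rh_r=\sum_{k=1}^rh_{r-k}\sum_jy_j^k$ and the
Cauchy--Schwarz inequality give $H_r\le\beta_r\Gamma_{r-1}$. Hence
$\Gamma_r\le\Gamma_{r-1}\bigl(1-(1-\beta_r)d_r/D_r\bigr)$. As $\Gamma_0=1$,
\[
 |\varphi(\theta)|^2=H_s\le
 \exp\Bigl(-(1-\beta_s)-\sum_{r=1}^{s-1}(1-\beta_r)\frac{d_r}{D_r}\Bigr).
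\]
The exponent is a linear combination of the numbers $b_k-1$, with
coefficients
\[
 \frac{d_{s-k}}{D_{s-1}}
 +\sum_{r=k}^{s-1}d_{r-k}\Bigl(\frac1{D_{r-1}}-\frac1{D_r}\Bigr)
 =\frac{n\,d_{s-k}}{k\,d_s}.
\]
Indeed, the two sides agree for $s=k$, and both change by
$(d_{s+1-k}-d_{s-k})/D_s$ when $s$ increases by~1. Finally,
$1-b_k=2n^{-2}\sum_{j<l}\bigl(1-\cos k(\theta_j-\theta_l)\bigr)$.
\end{proof}

\begin{lemma}\label{gfacts}
For real $x,y$,
\[
 g(x+y)\le2g(x)+2g(y),\quad g(x)\le\tfrac12\sigma^2x^2,\quad
 g''(x)=\sigma^2\bigl(1+O(\Lambda^2x^2)\bigr).
\]
Moreover $g(x)\ge cq\log(1+\Lambda^2x^2)$ for $|x|\le\pi$, and
$\int_{-\pi}^\pi e^{-mg(x)/4}\,dx\le C/(\sigma\sqrt m)$.
\end{lemma}

\begin{proof}
The first inequality holds for each term of $g$. Next,
$\sum_kk\rho_k=\binom{n+s}{s-1}/d_s=\sigma^2$. Also $\rho_k\le\rho_1^k$,
$\rho_1\le2q$ and $1-\rho_1\ge1/(2\Lambda)$, so
$\sum_kk^3\rho_k=O(q\Lambda^4)$. These give the second and third claims.

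Let $K=\lceil\lambda\rceil$, so $\Lambda/2\le K\le s$. The first factor in
$\rho_k$ is at least $q$, and each factor with $1\le a<\lambda\le s/2$ is at
least $e^{-2/\lambda}$. Hence $\rho_k\ge e^{-2}q$ for $k\le K$.
In $\sum_{k\le K}(1-\cos kx)/k$, the terms with $k|x|\le\pi$ contribute at
least $c\min\{1,K^2x^2\}$. The other terms, if there are any, are nonnegative
and contribute $\log(K|x|)-O(1)$ by partial summation. This proves the lower
bound on $g$. The integral is therefore at most
$\int_{\mathbb R}(1+\Lambda^2x^2)^{-c\tau}dx\le C/(\Lambda\sqrt\tau)$.
\end{proof}

Let $\Omega(R)$ be the set of $\theta$ with
$|\theta_j-\theta_l|\le R/(\sigma\sqrt m)$ for all $j,l$.

\begin{lemma}\label{tails}
We have $\int W\le I_0\exp(m^{1/50})$. If\/ $\log m\le R\le m^{1/4}$, then the
integral of $W$ outside $\Omega(R)$ is at most $e^{-R^2/9}\int W$.
\end{lemma}

\begin{proof}
The upper bound on $g$ shows that $\int W\ge I_0/2$. Choose $\theta$ randomly
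from the torus $(\mathbb R/2\pi\mathbb Z)^n$ with density proportional to~$W$.
The events below depend only on differences of coordinates, so we may
translate to $\theta_n=0$ whenever convenient. Put
$U_j=\frac1n\sum_lg(\theta_j-\theta_l)$ and $U=\frac1n\sum_jU_j$, so that
$W=e^{-mnU/2}$. Fix a small absolute constant $\varepsilon<1/12$.

First suppose that $U>\varepsilon^2q$. Some $j$ has $U_j\le U$, and for
that~$j$,
\[
 W\le e^{-\varepsilon^2n\tau/4}\prod_{l\ne j}e^{-mg(\theta_j-\theta_l)/4}.
\]
Integrating by Lemma~\ref{gfacts} and summing over $j$, we obtain
$\Pr(U>\varepsilon^2q)\le C^ne^{-\varepsilon^2n\tau/4}\le e^{-c\tau}$.

Next consider the event that $U\le\varepsilon^2q$ and $U_1>\varepsilon q$.
Given $\theta_2,\ldots,\theta_n$, the density of $\theta_1$ is proportional to
$e^{-mu(x)}$, where $u(x)=\frac1n\sum_{l\ge2}g(x-\theta_l)$. Also
$U_1=u(\theta_1)$. The event is possible only if
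$u(\theta_j)\le\varepsilon^2q$ for some $j\ge2$. In that case
$u(x)\le3\varepsilon^2q$ for $|x-\theta_j|\le\varepsilon/\Lambda$, so
$\int e^{-mu}\ge(\varepsilon/\Lambda)e^{-3\varepsilon^2\tau}$. On the other
hand, Jensen's inequality and $(n-1)/n\ge\frac12$ give
\[
 \int_{u>\varepsilon q}e^{-mu}\le e^{-\varepsilon\tau/2}\int e^{-mu/2}
 \le e^{-\varepsilon\tau/2}\int e^{-mg/4}
 \le\frac C\Lambda\,e^{-\varepsilon\tau/2}.
\]
So this event also has probability at most $e^{-c\tau}$.

It follows that, with probability $1-O(ne^{-c\tau})$, every
$U_j\le\varepsilon q$. Then
$g(\theta_j-\theta_l)\le2U_j+2U_l\le4\varepsilon q$ for all $j,l$. After
translation, $\theta$ therefore lies in the symmetric convex set
\[
 \mathcal K=\{\theta:\ \theta_n=0,\
 |\theta_j-\theta_l|\le C\sqrt\varepsilon/\Lambda\text{ for all }j,l\}.
\]
Choose $\varepsilon$ so small that $g''(x)\ge\sigma^2/2$ for
$|x|\le C\sqrt\varepsilon/\Lambda$. Conditional on $\mathcal K$, the density of
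$\theta$ is then the Gaussian function $e^{-m\sigma^2\|\hat\theta\|^2/4}$ times
an even log-concave function. By Brascamp and Lieb~\cite[Theorem 5.1]{BL},
reweighting a Gaussian distribution by a log-concave function does not
increase the absolute central moments, of order at least~1, of any linear
form. Here $\sigma\sqrt m\,(\theta_j-\theta_l)$ is symmetric, and has
variance~4 under the Gaussian distribution. Its moment generating function
is thus at most $e^{2x^2}$, and
\[
 \Pr\bigl(\theta\notin\Omega(R)\bigr)\le n^2e^{-R^2/8}+O(ne^{-c\tau})
 \le e^{-R^2/9}.
\]
This is the second claim. Taking $R=\log m$ gives
$\int W\le2\int_{\Omega(\log m)}W$. On $\Omega(\log m)$,
Lemma~\ref{gfacts} gives
$\log W=-\frac12m\sigma^2\|\hat\theta\|^2+O(n\tau^{-1}\log^4m)$.
Since $n/\tau\le4m^{1/100}$, the first claim follows.
\end{proof}

Near the origin the integrand oscillates, and $I$ can be much smaller than
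$\int|\varphi|^m$. We control the cancellation by two further zero-free
estimates.

\begin{lemma}\label{hzero}
On the complex polydisc $\max_j|\theta_j|\le1/(10\Lambda)$, the function
$\varphi$ has an analytic logarithm vanishing at~$0$, and $|\log\varphi|\le nq$.
\end{lemma}

\begin{proof}
Let $\delta=1/(8\Lambda)$. We claim that for $1\le r\le s$, every $\nu\ge n$
and every $y\in\mathbb C^\nu$ with all $|y_j-1|\le\delta$,
\[
 h_r(y)=\frac{\nu+r-1}{r}\,w_r(y)\,h_{r-1}(y)\quad\text{with}\quad
 |w_r(y)-1|\le2\delta .
\]
In particular $h_r(y)\ne0$. The case $r=1$ is clear, and we use induction
on~$r$. Write $(y,y_j)$ for $y$ with the coordinate $y_j$ repeated, so that
$\partial_jh_r(y)=h_{r-1}(y,y_j)$. Put $c_j=h_{r-1}(y,y_j)/h_{r-1}(y)$. The
identities $\sum_jy_j\partial_jh_r=rh_r$ and
$\sum_j\partial_jh_r=(\nu+r-1)h_{r-1}$ show that
$w_r=\sum_jc_jy_j/\sum_jc_j$. Since
$h_{r-1}(y)=h_{r-1}(y,y_j)-y_jh_{r-2}(y,y_j)$,
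\[
 \frac1{c_j}=1-\frac{r-1}{\nu+r-1}\cdot\frac{y_j}{w_{r-1}(y,y_j)} .
\]
This is within $3\delta/(1-2\delta)\le1/(2\Lambda)$ of the real number
$\nu/(\nu+r-1)\ge1/\Lambda$. Hence $|\arg c_j|\le\pi/6$, and
$|w_r-1|\le\delta/\cos(\pi/6)\le2\delta$, as claimed.

On the polydisc, $y_j=e^{i\theta_j}$ satisfies $|y_j-1|\le\delta$, and
$\varphi=e^{-i\lambda\sum_j\theta_j}\prod_{r=1}^sw_r(y)$. Therefore
$|\log\varphi|\le s/(10\Lambda)+3\delta s\le s/\Lambda=nq$.
\end{proof}

\begin{lemma}\label{hightemp}
Let $\xi_1,\ldots,\xi_n$ be independent. For each nonempty
$D\subseteq\{1,\ldots,n\}$, let $F_D$ be a complex function of
$(\xi_j)_{j\in D}$. Suppose that
$\sum_{D\ni j}2^{|D|}\|F_D\|_\infty\le\frac14$ for every~$j$. Then
$Z_U=\E\exp\bigl(\sum_{D\subseteq U}F_D\bigr)$ is nonzero for every $U$, and
$|Z_U/Z_{U-j}-1|\le\frac13$ for $j\in U$.
\end{lemma}

\begin{proof}
Write $\langle f\rangle_U=Z_U^{-1}\E\bigl(f\exp\sum_{D\subseteq U}F_D\bigr)$.
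We use induction on $|U|$, adding the assertion that
$|\langle f\rangle_U|\le2^{|D|}\|f\|_\infty$ whenever $f$ depends only on the
variables in $D\subseteq U$. This assertion is trivial for $D=\emptyset$.

Let $j\in U$, put $H=\sum_{j\in D\subseteq U}F_D$, and let $\E_j$ denote
integration over~$\xi_j$. Expand $e^H$ into products of the functions $F_D$
and apply the induction hypothesis to each. This gives
\[
 |Z_U/Z_{U-j}-1|=|\langle\E_j(e^H-1)\rangle_{U-j}|\le e^{1/4}-1\le\tfrac13 .
\]
If $f$ depends on $D\ne\emptyset$, choose $j\in D$. As $\E_j$ removes one
variable, the same expansion gives
$|\langle\E_j(fe^H)\rangle_{U-j}|\le\frac43\,2^{|D|-1}\|f\|_\infty$.
Dividing by $|Z_U/Z_{U-j}|\ge\frac23$ completes the induction.
\end{proof}

Write $\kappa_d$ for the $d$th cumulant. For $d\ge3$ define the symmetric
homogeneous polynomial
\begin{equation}\label{fd}
 f_d(x)=\frac{i^d\,q^{d/2-1}}{d!\,\sigma^d}\,\kappa_d(x\cdot X).
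\end{equation}
It is unchanged by adding a multiple of $\one$ to $x$. If $x$ is real and
$x/(\sigma\sqrt m)$ lies in the polydisc of Lemma~\ref{hzero}, then
\begin{equation}\label{local}
 \varphi\Bigl(\frac{x}{\sigma\sqrt m}\Bigr)^{\!m}
 =\exp\Bigl(-\tfrac12\|\hat x\|^2+\sum_{d\ge3}\tau^{1-d/2}f_d(x)\Bigr).
\end{equation}

\begin{lemma}\label{coeffs}
The absolute values of the coefficients of $f_d$ have sum at most $78^dn$.
For the monomials containing a given variable, the sum is at most $78^dd$.
\end{lemma}

\begin{proof}
Lemma~\ref{hzero} and Cauchy's estimate give
$|f_d|\le n(10\Lambda\sqrt q/\sigma)^d\le13^dn$ on the unit polydisc. For a
partition $\mu$ of $d$, let $\alpha_\mu$ be the sum of the coefficients of the
monomials with exponent pattern~$\mu$. These coefficients are all equal.

Given complex numbers $\omega_1,\ldots,\omega_d$ of modulus~1, choose
$y_1,\ldots,y_n$ independently on the unit circle with the nonnegative density
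$1+2\operatorname{Re}\sum_{k=1}^d3^{-k}\omega_k\bar y^k$ relative to the uniform
distribution. Then $\E y_j^k=3^{-k}\omega_k$, so
$\E f_d(y)=3^{-d}\sum_\mu\alpha_\mu\omega_{\mu_1}\omega_{\mu_2}\cdots$.
This polynomial in $\omega$ is bounded by $13^dn$ on the torus, and hence so
is each of its coefficients. Thus $|\alpha_\mu|\le39^dn$. There are at most
$2^d$ partitions, which proves the first claim. The second follows by
symmetry, since a monomial contains at most $d$ variables.
\end{proof}

Let $\xi$ be a vector of $n$ independent standard normal variables. In terms
of joint cumulants, define
\begin{equation}\label{gamma}
 \gamma_r=\sum_{\ell\ge1}\frac1{\ell!}
 \sum_{\substack{d_1,\ldots,d_\ell\ge3\\ \sum_a(d_a-2)=2r}}
 \kappa\bigl(f_{d_1}(\xi),\ldots,f_{d_\ell}(\xi)\bigr).
\end{equation}
This is a finite sum, and it is real because $\sum_ad_a$ is even.

\begin{lemma}\label{integral}
For fixed $r$ we have $\gamma_r=O(n)$. Moreover,
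\[
 \log(I/I_0)=\gamma_1\tau^{-1}+\gamma_2\tau^{-2}+\gamma_3\tau^{-3}+O(n\tau^{-4}).
\]
\end{lemma}

\begin{proof}
Expand each $f_d$ in~\eqref{gamma} into monomials. A joint cumulant of
monomials is $O(1)$. It vanishes unless they can be ordered so that each one
after the first shares a variable with an earlier one. By
Lemma~\ref{coeffs}, summing over the first monomial contributes $O(n)$, and
summing over each later one contributes $O(1)$. Hence $\gamma_r=O(n)$.

Put $R=m^{1/20}$, let $\mathcal B$ be the event $\max_j|\xi_j|\le R$, and set
\[
 J(\omega)=\E\Bigl(\exp\sum_{d\ge3}\omega^{d-2}f_d(\xi)\Bigm|\mathcal B\Bigr).
\]
The coordinates of $\xi$ remain independent given $\mathcal B$. For
$|\omega|\le cR^{-3}$ we have $\sum_{d\ge3}d(156R)^d|\omega|^{d-2}\le\frac14$.
So Lemma~\ref{hightemp} applies, with the monomials grouped by their sets of
variables. It shows that $\log J$ is analytic in this disc, with
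$|\log J|\le n$.

The symmetry $\xi\mapsto-\xi$ shows that $J$ is even. The coefficient of
$\omega^{2r}$ in $\log J$ is~\eqref{gamma}, computed conditionally
on~$\mathcal B$. Conditioning changes each fixed moment of $\xi_j$ by
$O(e^{-R^2/4})$, so this coefficient is $\gamma_r+O(ne^{-R^2/4})$ for
$r\le5$. At $\omega=\tau^{-1/2}$, Cauchy's estimate bounds the terms with
$r\ge6$ by $O(nR^{36}\tau^{-6})=O(n\tau^{-4})$. Therefore
\begin{equation}\label{logJ}
 \log J(\tau^{-1/2})=\sum_{r=1}^3\gamma_r\tau^{-r}+O(n\tau^{-4})=O(m^{1/100}).
\end{equation}

The vector $\theta=(\xi-\xi_n\one)/(\sigma\sqrt m)$ has density
$I_0^{-1}e^{-m\sigma^2\|\hat\theta\|^2/2}$, and is independent of
$\frac1n\sum_j\xi_j$. Hence $\chi(\theta)=\Pr(\mathcal B\mid\theta)$ vanishes
outside $\Omega(2R)$ and is at least $1-2e^{-R^2/8}$ on $\Omega(R/2)$. The set
$\Omega(2R)$ lies in the polydisc of Lemma~\ref{hzero}, so~\eqref{local} gives
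$\int\varphi^m\chi=I_0\Pr(\mathcal B)J(\tau^{-1/2})$. By Lemmas~\ref{milin}
and~\ref{tails},
\[
 I/I_0=\Pr(\mathcal B)\,J(\tau^{-1/2})+O\bigl(\exp(m^{1/50}-R^2/36)\bigr).
\]
Now $R^2=m^{1/10}$ and $\Pr(\mathcal B)=1-O(ne^{-R^2/2})$. In view
of~\eqref{logJ}, $I/I_0=J(\tau^{-1/2})\bigl(1+O(e^{-cR^2})\bigr)$, and the lemma
follows.
\end{proof}

\begin{corollary}\label{expansion}
There are polynomials $a_1,a_2,a_3$ in $q$ such that, under~\eqref{range},
\[
 L=\psi(n)+\frac{a_1}{\tau}+\frac{a_2}{\tau^2}+\frac{a_3}{\tau^3}+O(n\tau^{-4}).
\]
Their coefficients are rational functions of $n$ which are finite and $O(n)$
for $n\ge2$. Furthermore, $a_1/q=A(n)+B(n)/V-\frac34$.
\end{corollary}

\begin{proof}
For $\nu\in\{m,mn\}$, Stirling's series gives
\[
 \binom{\nu+\lambda\nu-1}{\lambda\nu}
 =\frac{(\Lambda^\Lambda/\lambda^\lambda)^\nu}{\sqrt{2\pi\nu V}}
 \exp\Bigl(-\frac{1+1/V}{12\nu}+\frac{1+\lambda^{-3}-\Lambda^{-3}}{360\nu^3}
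 +O\bigl((\nu q)^{-5}\bigr)\Bigr).
\]
As $V/\sigma^2=1+1/n$, it follows from~\eqref{fourier} that
\begin{equation}\label{LI}
\begin{split}
 L&=\log\frac I{I_0}+\psi(n)+\frac{(n-n^{-1})(1+1/V)}{12m}\\
 &\qquad-\frac{(n-n^{-3})(1+\lambda^{-3}-\Lambda^{-3})}{360m^3}+O(n\tau^{-5}).
\end{split}
\end{equation}
Substitute Lemma~\ref{integral} and $1/m=q/\tau$. Both $q(1+1/V)$ and
$q^3(1+\lambda^{-3}-\Lambda^{-3})$ are polynomials in $q$, so it remains to
examine $\gamma_r$.

By~\eqref{moments}, each coefficient of $\kappa_d(x\cdot X)$ is a linear
combination of $\lambda,\ldots,\lambda^d$. The multipliers are rational in $n$,
have no positive poles, and depend only on the exponent pattern. We also have
\[
 q^{d/2-1}\sigma^{-d}\lambda^k=(1+1/n)^{d/2}q^{k-1}(1-q)^{d-k}.
\]
In~\eqref{gamma} the sum $\sum_ad_a$ is even, and the number of choices of
indices with a given pattern of coincidences is a polynomial in~$n$. So
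$\gamma_r$ is a polynomial in $q$ of bounded degree, with coefficients rational
in~$n$. Since $\gamma_r=O(n)$ for $\lambda=1,2,3,\ldots$, interpolation shows
that each coefficient is $O(n)$.

To compute $a_1$, put $Y=(X-\lambda\one)/\sigma$. From~\eqref{moments},
\[
 \kappa_3(x\cdot Y)=\frac{n(1+2\lambda)}{(n+2)\sigma}\sum_j\hat x_j^3,\qquad
 \Var\|Y\|^2=\frac{4(n-1)\bigl(n^2-(n+1)/V\bigr)}{(n+2)(n+3)}.
\]
When $x$ is standard normal, the mean of $\kappa_4(x\cdot Y)$ is
$3\Var\|Y\|^2-6(n-1)$, and the mean of $(\sum_j\hat x_j^3)^2$ is
$6(n-1)(n-2)/n$. Since $\gamma_1=\E f_4(\xi)+\frac12\E f_3(\xi)^2$ and
$(1+2\lambda)^2=1+4V$, equation~\eqref{LI} yields
\begin{align*}
 \frac{a_1}{q}&=\frac{(n-1)\bigl(n^2-(n+1)/V\bigr)}{2(n+2)(n+3)}-\frac{n-1}{4}\\
 &\qquad-\frac{(n^2-1)(n-2)(4+1/V)}{12(n+2)^2}+\frac{(n^2-1)(1+1/V)}{12n}.
\end{align*}
This simplifies to $A(n)+B(n)/V-\frac34$.
\end{proof}

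\section{The conjecture of Canfield and McKay}\label{s:conj}

No further coefficients need to be calculated directly. Transposition tells
us enough about $a_2$ and $a_3$, and the overlap of our two ranges tells us
enough about the $P_k$. We use the series
\[
 \psi(n)=\sum_{b\ge0}\psi_bn^{-b}=\frac12-\frac3{4n}+\frac5{12n^2}+O(n^{-3}).
\]

\begin{lemma}\label{densecase}
Theorem~\ref{regular} holds for $n\ge2$ and $\lambda\ge m^{-1/100}$.
\end{lemma}

\begin{proof}
By Corollary~\ref{expansion}, there are polynomials $u_r,v_r$ with
$a_r=nu_r(q)+v_r(q)+O(1/n)$, uniformly for $0\le q\le1$ and $n\ge2$.
Fix a positive integer $\lambda$ and a rational $x\in(1,2]$, and let
$m=xn\to\infty$. Then
\begin{align*}
 L&=\frac12-\frac3{4m}-\frac3{4n}+\frac1{mn}\Bigl(\frac{67}{12}+\frac5{6V}\Bigr)\\
 &\qquad+\frac5{12n^2}+\frac{nu_2+v_2}{q^2m^2}+\frac{nu_3}{q^3m^3}+O(n^{-3}).
\end{align*}
The transposed problem also satisfies~\eqref{range} and has the same $L$,
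so we may exchange $m$ and $n$ on the right. The terms of order $n^{-1}$ give
$u_2=0$. Those of order $n^{-2}$ then give
\[
 \Bigl(\frac{v_2}{q^2}-\frac5{12}\Bigr)(x^{-2}-1)+\frac{u_3}{q^3}(x^{-3}-x)=0 .
\]
As $x$ is arbitrary, $u_3=0$ and $v_2=\frac5{12}q^2$. These three identities
hold for infinitely many $q$, and hence identically.

Now return to general $2\le n\le m$ and $\lambda\ge m^{-1/100}$. We have shown
that
\[
 L=\psi(n)+\frac{A(n)+B(n)/V}{m}-\frac3{4m}+\frac5{12m^2}
 +O\Bigl(\frac1{n\tau^2}+\frac1{\tau^3}+\frac n{\tau^4}\Bigr).
\]
Thus $\Delta/(m+n)=\bigl(A(n)+B(n)/V\bigr)/m+O(q^{-4}m^{-2}n^{-1})$. Since
$A(n)\ge c/n$ and $B(n)\ge0$, the relative error is $O(m^{-24/25})$.
\end{proof}

\begin{lemma}\label{sparsecase}
Theorem~\ref{regular} holds for $\lambda<m^{-1/100}$.
\end{lemma}

\begin{proof}
For the moment, consider any semiregular margins with $\lambda\le1/320$ and
$S$ large. We have
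\[
 \frac G\Pi=\prod_{a<s}\Bigl(1+\frac an\Bigr)^{m}
 \prod_{a<t}\Bigl(1+\frac am\Bigr)^{n}
 \prod_{a<S}\Bigl(1+\frac a{mn}\Bigr)^{-1}.
\]
Putting $m=S/s$ and $n=S/t$, we obtain $\log(G/\Pi)=\sum_{k\ge1}G_k$, where
\[
 G_k=\frac{(-1)^{k-1}}{k}\biggl(\frac{t^k}{sS^{k-1}}\sum_{a<s}a^k
 +\frac{s^k}{tS^{k-1}}\sum_{a<t}a^k-\frac{s^kt^k}{S^{2k}}\sum_{a<S}a^k\biggr).
\]
Note that $|G_k|\le3S\lambda^k$. By Theorem~\ref{main}, $L=\sum_k(P_k-G_k)$.

Here $S_j=S[s-1]_{j-1}$ and $T_j=S[t-1]_{j-1}$. By Lemma~\ref{poly},
$P_k-G_k$ is a symmetric polynomial in $s,t$, of degree at most $k$ in each,
with coefficients rational in~$S$. For fixed $s,t$ it is $O(S^{1-k})$,
by~\eqref{Pbound}. Interpolation in $s,t$ shows that each coefficient is
$O(S^{1-k})$. Expand the coefficients in powers of $1/S$. We obtain constants
$c_{abe}=c_{bae}$ such that, for every fixed $E$,
\begin{equation}\label{formal}
 L=\sum_{e=0}^E\;\sum_{0\le a,b\le e+1}c_{abe}\,\frac{s^at^b}{S^e}
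 +O(S\lambda^{E+2}).
\end{equation}
The error term covers all terms with $k\ge E+2$. It also covers the
truncation errors for $k\le E+1$, which are $O(\lambda^{E+1})$, because
$S\lambda=st\ge1$.

Next we identify the coefficients with $b\ge e$. Fix integers $s\ge1$ and
$D\ge100$, and let $m=n^D\to\infty$. Then~\eqref{range} holds, and
Corollary~\ref{expansion} gives $L=\psi(n)+O(n^{2-D})$. Also
$s^at^bS^{-e}=s^{a+b-e}n^{(b-e)D-b}$, which is $O(n^{-D})$ if $b<e$.
So~\eqref{formal} with $E=2D$ gives
\[
 \sum_{b=1}^{E+1}n^{D-b}\sum_ac_{a,b,b-1}s^{a+1}
 +\sum_{b=0}^{E}n^{-b}\sum_ac_{abb}s^a=\psi(n)+O(n^{2-D}).
\]
The coefficients of positive powers of $n$ must vanish. As $s$ and $D$ are
arbitrary, every $c_{a,b,b-1}$ is zero. Comparing the remaining powers then
shows that $c_{0bb}=\psi_b$, and $c_{abb}=0$ for $a>0$.

By symmetry, the terms of~\eqref{formal} with $\max\{a,b\}\ge e$ therefore
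sum to
\[
 \frac12+\sum_{e=1}^E\psi_e(m^{-e}+n^{-e})
 =\psi(m)+\psi(n)-\frac12+O(\lambda^{E+1}),
\]
where we used $1/m,1/n\le\lambda$. Every other term has $a,b\le e-1$, and so
is $O(\lambda^{e-1}/S)$.

Now suppose that $n\le m$ and $\lambda<m^{-1/100}$. Then $m\le S\le m^2$, and
taking $E=400$ gives
\[
 L=\psi(m)+\psi(n)-\frac12+\frac{c_{001}+O(\lambda)}{S}.
\]
For $s=t=1$ we have $m=n=S$ and
$L=\sum_{a<n}\log(1+a/n^2)=\frac12-\frac2{3n}+O(n^{-2})$. Hence
$c_{001}=\frac56$. Finally, since $1/n\le\lambda$, we also have
$\bigl(A(n)+B(n)/(\lambda+\lambda^2)\bigr)/m=\bigl(\frac56+O(\lambda)\bigr)/S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
After Lemmas~\ref{densecase} and~\ref{sparsecase}, only $n=1$ remains. There
$M=G=1$, so $\Delta=(m+1)\bigl(\frac12-\psi(m)\bigr)=\frac34+O(1/m)$. This
agrees with $A(1)=\frac34$ and $B(1)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
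Take $n\le m$. We have $0<A(n)\le\frac34$ and $A(n)=O(1/n)$. Since
$\lambda\ge1/n$,
\[
 0\le\frac{B(n)}{\lambda(1+\lambda)}
 \le\frac{n(n-1)(5n+6)}{6(n+2)^2(n+3)}<\frac56 .
\]
Theorem~\ref{regular} now shows that $\Delta>0$ for large~$m$. It gives
$\Delta\le\frac{19}{12}+o(1)$ if $n\le\sqrt m$, and $\Delta\le\frac53+o(1)$
otherwise. The last assertion follows because $\psi(n)\to\frac12$.
\end{proof}

The asymptotic upper bound $\frac53$ is attained in the limit when $s=t=1$.

\section{Other sets of entries}\label{s:restricted}

Let $\J$ be a set of nonnegative integers containing 0 and~1, and let
$M(\svec,\tvec,\J)$ count the matrices with the prescribed sums and all
entries in~$\J$. This number was estimated in~\cite[Lemma 5.1]{GM} for
$st=o(S^{2/3})$. Define $\eta_1=1,\eta_2,\eta_3,\ldots$ by
\[
 \sum_{r\in\J}x^r=\exp\Bigl(\,\sum_{k\ge1}\eta_kx^k/k\Bigr).
\]
Define $\Xi^\J$ and $P_k^\J$ as in~\eqref{Xi}, with the term for
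$\pi=(k_1,\ldots,k_\ell)$ multiplied by $\eta_{k_1}\cdots\eta_{k_\ell}$.

\begin{theorem}
We have $|P_k^\J|\le(S/k)(480st/S)^k$ for all $k\ge1$. If $st<S/480$, then
$M(\svec,\tvec,\J)=\Pi\exp\bigl(\sum_{k\ge1}P_k^\J\bigr)$.
\end{theorem}

\begin{proof}
Multiply the weight of each cycle of length $k$ by $\eta_k$. By the
exponential formula, the permutations of $r$ objects then have total weight
$r!$ at $z=1$ if $r\in\J$, and 0 otherwise. As in Lemma~\ref{weight}, it
follows that $M(\svec,\tvec,\J)=\Pi\,\Xi^\J(1)$. Comparing coefficients with
$-\log\bigl(1-x/(1-x)\bigr)$ gives $|\eta_k|\le2^k-1\le3^{k-1}$. Hence the
proof of Lemma~\ref{polymer} applies for $|z|\le S/(480st)$, and the rest of
the proof of Theorem~\ref{main} is unchanged.
\end{proof}

\end{document}
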